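\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Poly}{Poly}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
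\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\mathbf s}
\newcommand{\af}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title[A sum-product Szemer\'edi theorem]{A Szemer\'edi theorem for additive and multiplicative actions with a common parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP$ be a finite set of rational polynomials vanishing at $1$, and let $k\in\N$. We prove that every subset of $\Q$ with positive density along a double F\o lner sequence contains, for some $x$ and some $y>1$, all of the points
\[
y^j\bigl(x+P(y)\bigr),\qquad 0\le j\le k,\quad P\in\cP .
\]
This follows from a multiple recurrence theorem for one additive action together with any number of arbitrary multiplicative actions. The proof combines a relative removal lemma for homotheties with the inverse theorem for the Gowers norms.
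\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A multiplicative action is a family of measure-preserving maps satisfying $S_{mn}=S_mS_n$. A basic example, studied by Bergelson and Richter \cite{BR}, is $S_n=S^{\Omega(n)}$, where $\Omega$ counts prime factors with multiplicity. Extending work of Charamaras \cite{Ch} and of Xiao, Guo, Xiao and Zhang showed that this action and two additive actions can be made to recur at the same time.

\begin{theorem}[Guo--Xiao--Zhang, {\cite[Theorem 1.4]{GXZ}}]\label{thm:GXZ}
Every subset of $\N^3$ of positive upper Banach density contains a configuration $a$, $a+de_1$, $a+de_2$, $a+\Omega(d)e_3$ with $d\in\N$.
\end{theorem}

Their argument depends on $\Omega$ taking the same value at every prime, and they ask about other completely additive functions \cite[Question 8.5]{GXZ}. The recent convergence theorem of Charamaras, Koutsogiannis and Tsinas \cite{CKT} likewise assumes that only finitely many distinct maps $S_p$ occur. For general multiplicative actions the additive and multiplicative terms really interact. A dense set can even avoid the mixed corner $(x,z),(x+d,z),(x,zd)$; see Proposition \ref{prop:example}. The two halves of this pattern degenerate at different parameters, $d=0$ and $d=1$, which suggests using additive steps that vanish at $1$.

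The same interaction occurs in sum-product Ramsey theory. Write $\Q_+$ for the positive rationals. We call a sequence of non-empty finite sets $F_N\subset\Q$ a \emph{double F\o lner sequence} if $|F_N\cap(cF_N+a)|/|F_N|\to1$ for all $c\in\Q_+$ and $a\in\Q$. Bergelson and Moreira, who introduced the notion and also require invariance under $c=-1$, proved the following.

\begin{theorem}[Bergelson--Moreira, \cite{BM}]
A subset of $\Q$ with positive upper density along a double F\o lner sequence in their sense contains infinitely many pairs $\{x+y,xy\}$.
\end{theorem}

Kousek \cite{Kou} obtained a polynomial version. In the integers, Richter \cite{Ric} found $\{x+P(y),xy\}$ in every set of positive upper logarithmic density when $P(1)=0$. Richter and Tsinas \cite{RT} found $\{x,x+P(y),xy^s\}$ in every set that is large for a specially constructed density when $P(0)=0$. Much more is known for colourings \cite{Mor,BS,Alw}, and a proof of Hindman's conjecture has been announced \cite{OAI}. Each of the density results above, however, involves a single dilation. The geo-arithmetic progressions of Bergelson \cite{B05} have many dilations, but their common difference and common ratio are unrelated.

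\begin{question}\label{q:main}
Can the polynomial Szemer\'edi theorem \cite{BL} and the multiplicative form of the multidimensional Szemer\'edi theorem \cite{FK} be realized simultaneously, in one dense set and with one parameter?
\end{question}

\subsection{Main results}
We answer Question \ref{q:main} affirmatively over the rationals. Throughout, $\cP\subset\Q[t]$ is a non-empty finite set of polynomials with
\[
P(1)=0\qquad\text{for all }P\in\cP .
\]

\begin{theorem}\label{thm:affine}
Let $E\subset\Q$ have positive upper density along a double F\o lner sequence, and let $k\in\N$. There are $x,y\in\Q$ with $y>1$ such that
\[
y^j\bigl(x+P(y)\bigr)\in E\qquad\text{for all }0\le j\le k\text{ and }P\in\cP .
\]
\end{theorem}

\begin{theorem}\label{thm:grid}
Let $E$ have positive upper Banach density in the group $(\Q,+)\times(\Q_+,\times)^\ell$, and let $W\subset\Z^\ell$ be finite. There are $(x,z)\in\Q\times\Q_+^\ell$ and a rational $y>1$ such that
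\[
\bigl(x+P(y),\,z_1y^{w_1},\dots,z_\ell y^{w_\ell}\bigr)\in E\qquad\text{for all }P\in\cP\text{ and }w\in W .
\]
\end{theorem}

As far as we know, even the patterns $\{x,\,x+y-1,\,xy,\,xy^2\}$ and $\{x,x+y-1\}\times\{z,zy\}$ are new. Both theorems come from one recurrence statement.

Fix $R\ge1$ and integers $\kappa_1,\dots,\kappa_R\ge0$. A \emph{system} is a probability space $(X,\cX,\mu)$ carrying a measure-preserving action $(T_a)_{a\in\Q}$ of $(\Q,+)$ and mutually commuting measure-preserving actions $(S_{r,c})_{c\in\Q_+}$, $1\le r\le R$, of $(\Q_+,\times)$, such that
\begin{equation}\label{eq:rel}
S_{r,c}T_a=T_{c^{\kappa_r}a}S_{r,c}.
\end{equation}
When $\kappa_r=0$ the actions $S_r$ and $T$ commute. When $\kappa_r=1$ they form an action of the affine group.

\begin{theorem}\label{thm:main}
For every system, every $A\in\cX$ with $\mu(A)>0$, and every double F\o lner sequence $(F_N)$ contained in $\Q_+$,
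\[
\liminf_{N\to\infty}\frac1{|F_N|}\sum_{t\in F_N}
\mu\Bigl(\bigcap_{r=1}^R\bigcap_{P\in\cP}\bigl(S_{r,t}T_{P(t)}\bigr)^{-1}A\Bigr)>0 .
\]
\end{theorem}

There is no ergodicity or finite generation hypothesis. If the $S_r$ are trivial, this is the one-dimensional polynomial Szemer\'edi theorem for $\Q$. If $\cP=\{0\}$, it is the Furstenberg--Katznelson theorem for $\Q_+$.

Our first corollary concerns arbitrary completely additive functions, extended to $\Q_+$ by $\alpha(n/n')=\alpha(n)-\alpha(n')$.

\begin{corollary}\label{cor:additive}
Let $\alpha_1,\dots,\alpha_\ell\colon\N\to\Z$ be completely additive, and let $E\subset\Q\times\Z^\ell$ have positive upper Banach density. There are $x,z$ and a rational $y>1$ such that $E$ contains $(x+P(y),z)$ and $(x+P(y),z+\alpha_r(y)e_r)$ for all $P\in\cP$ and $r\le\ell$.
\end{corollary}

The second concerns sets of integers. It ties the common difference of a geo-arithmetic progression to its common ratio.

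\begin{corollary}\label{cor:geo}
Let $E\subset\N$ have positive upper Banach density in $(\Q_+,\times)$, and let $k\in\N$. There are an increasing geometric progression $b_0,\dots,b_{k+1}\in E$ and $a\in\Q_+$ such that $ab_j+i(b_{j+1}-b_j)\in E$ for all $0\le i,j\le k$.
\end{corollary}

Our results have two limitations. The parameter is rational, and there is only one additive direction. Thus Theorem \ref{thm:main} does not contain Theorem \ref{thm:GXZ}. We discuss both points in Section \ref{sec:further}.

\subsection{A brief outline of the proof of Theorem \ref{thm:main}}
The proof has three parts.

\smallskip
\noindent\emph{Characteristic factors.}
We write $t=u_1\cdots u_R$ and move the base point so that the $r$-th multiplicative action no longer involves $u_r$. Multiplicative differencing in the style of K\'atai \cite{Kat} and PET induction \cite{B87} then give a Gowers norm estimate. With the inverse theorem and a removal lemma, this reduces the problem to a set $A$ measurable with respect to nilmanifolds along $T$.

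\smallskip
\noindent\emph{Homotheties.}
We must now make $T_{P(t)}$ nearly fix each point $S_{r,t}x$ in a nilmanifold. The orbit in question depends arbitrarily on $S_{r,t}x$, and hence on $t$. To handle this, we split $t$ into $n$ summands for each $r$. A polynomial orbit at time $t$ is determined by its values at the proper subsums, and each subsum omits a summand. The requirement therefore becomes a recurrence problem for homotheties with $n$ different centres. These do not commute, but an explicit extension gives them the independence that a removal lemma needs.

\smallskip
\noindent\emph{Descent on the degree.}
The set $A$ is only measurable, and the errors made in approximating it must be small compared with the recurrence obtained. We therefore prove recurrence for homotheties relative to a factor. The conditions imposed in degree $k$ are measurable in degree $k-1$, so we can induct, as Furstenberg \cite{F77} did for distal systems.

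\smallskip
The removal lemma is a relative version of the infinitary lemmas of Tao \cite{Tao} and Austin \cite{Aus2}. The use of extensions to simplify characteristic factors is due to Austin \cite{Aus1}; see also Host \cite{Host}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the inverse theorem. Section \ref{sec:comb} derives the combinatorial statements, and Section \ref{sec:removal} proves the removal lemma. Sections \ref{sec:char}, \ref{sec:homothety} and \ref{sec:descent} carry out the three parts above. Section \ref{sec:further} gives a counterexample and some questions. Appendix \ref{app} verifies two facts about nilmanifolds.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\cC z=\bar z$. The $\sigma$-algebra of sets invariant under a group $H$ is $\cI(H)$. For $u\in\Q^n$ and $I\subseteq[n]$, put $\Sigma_I(u)=\sum_{i\in I}u_i$ and $\Sigma(u)=\Sigma_{[n]}(u)$. Probability spaces need not be standard. We work modulo null sets, and maps between probability spaces are used only to pull back functions and sets.

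\subsection{Means and extensions}
A \emph{mean} on a set $V$ is a positive linear functional of norm one on $\ell^\infty(V)$. We write it as $\E_v$. In an iterated mean the order matters, and the leftmost variable is called the \emph{outermost}.

Call a mean $m$ on $\Q$ \emph{affine} if $m(\Q_+)=1$ and $m$ is invariant under every map $t\mapsto ct+a$ with $c>0$. Such means exist because the affine group is solvable. They vanish on finite sets and on half-lines $(-\infty,M]$. Every weak-$*$ limit point of the averages over a double F\o lner sequence in $\Q_+$ is affine. So we fix an affine mean $m$, and Theorem \ref{thm:main} follows once we show that
\begin{equation}\label{eq:goal}
\E_{t\sim m}\ \mu\Bigl(\bigcap_{r,P}\bigl(S_{r,t}T_{P(t)}\bigr)^{-1}A\Bigr)>0 .
\end{equation}
An iterated mean built from copies of $m$ has the following properties.
\begin{itemize}
\item[(M1)] It is invariant under coordinatewise maps $u_i\mapsto c_iu_i+a_i$ with $c_i>0$.
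\item[(M2)] The zero set of a non-zero polynomial is null.
\item[(M3)] If a polynomial is affine in the innermost variable that it involves, with slope positive off a null set, then its distribution is $m$.
\end{itemize}
Expressions that are undefined on a null set of parameters are set equal to zero there.

Let $X$ be a probability space and $V$ a set with a mean. The bounded maps $F\colon V\to L^\infty(X)$ form a commutative $C^*$-algebra with the state $F\mapsto\E_v\int F(v)\,d\mu$. By the theorems of Gelfand and Riesz, these maps are the continuous functions on a compact space with a Baire probability measure. We denote this extension of $X$ by $X*V$ and write its functions as $F(x,v)$. Three properties are immediate.
\begin{itemize}
\item A group acting on $X$ and on $V$, preserving $\mu$ and the mean, acts diagonally on $X*V$.
\item For $\cY\subseteq\cX$, let $\cY*V$ be generated by those $F$ for which every $F(v)$ is $\cY$-measurable. Conditional expectation onto $\cY*V$ is computed separately for each $v$.
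\item A $V$-indexed family of measurable maps from $X$ to a compact metric space defines a map from $X*V$ to that space.
\end{itemize}
Inverse limits are constructed in the same way from the union of the algebras $L^\infty$.

\subsection{Nilfunctions}
A \emph{nilmanifold of degree at most $k$} is a quotient $M=G_0/\Gamma$ with a chain $G_0\supseteq G_1\supseteq\dots\supseteq G_{k+1}=\{e\}$ of connected, simply connected nilpotent Lie groups. We require that $[G_i,G_j]\subseteq G_{i+j}$ for $i,j\ge0$, and that $\Gamma$ be discrete with $\Gamma\cap G_i$ cocompact in each $G_i$. We allow $G_0\neq G_1$. Let $\Poly(M)$ be the closure in $M^\Q$ of the set of maps
\[
a\mapsto\exp(Z_0+aZ_1+\dots+a^kZ_k)\Gamma,\qquad Z_i\in\log G_i .
\]
This set is invariant under affine changes of the variable $a$.

A measurable map $\theta\colon X\to M$ on a system is a \emph{nilmap of degree at most $k$} if $a\mapsto\theta(T_ax)$ lies in $\Poly(M)$ for almost every $x$. A function $F\circ\theta$ with $F\in C(M)$ is then a \emph{nilfunction}. The nilfunctions of degree at most $k$ form an algebra. Let $\cN_k$ be the $\sigma$-algebra that they generate, and put $\cN_\infty=\bigvee_k\cN_k$. Each $\cN_k$ is preserved by $T$ and by all the $S_r$, and $\cN_0=\cI(T)$.

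The following standard facts are checked in Appendix \ref{app}.

\begin{lemma}\label{lem:nil}
Let $M$ be a nilmanifold of degree at most $k$.
\begin{itemize}
\item[(a)] Let $d\ge1$ and $n\ge kd+1$. There is a compact set of tuples $(p_I)_{I\subseteq[n]}$ in $M$, on which $p_{[n]}$ is a continuous function of the other coordinates, that contains $\bigl(\varphi(Q(\Sigma_I(u)))\bigr)_{I\subseteq[n]}$ for all $\varphi\in\Poly(M)$, all $u\in\Q^n$ and all $Q\in\Q[t]$ of degree at most $d$.
\item[(b)] Let $k\ge1$. There are a compact set $\widetilde M\subseteq M^2$, a nilmanifold $M'$ of degree at most $k-1$, and a continuous map $q\colon\widetilde M\to M'$ such that $(p,p')\mapsto(p,q(p,p'))$ is injective. For $\varphi\in\Poly(M)$ and $b\in\Q$, the map $a\mapsto q(\varphi(a),\varphi(a+b))$ is defined and lies in $\Poly(M')$.
\end{itemize}
\end{lemma}

Apply (a) with $Q(t)=(n-t)a$ and $u=(1,\dots,1)$, and use the Stone--Weierstrass theorem. For every nilfunction $h$ and every $\varepsilon>0$ we obtain finitely many bounded functions $h_{l,i}$ such that
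\begin{equation}\label{eq:shift}
\Bigl\|h-\sum_l\prod_{i=1}^nh_{l,i}\circ T_{ia}\Bigr\|_\infty\le\varepsilon\qquad\text{for all }a\in\Q .
\end{equation}

\subsection{Gowers norms}
Let $\|\cdot\|_{U^k[L]}$ be the Gowers norm on $[L]$, normalized as in \cite{GTZ}. Suppose that $L\ge k\ge2$, and that each $b_i$ is a $1$-bounded function not depending on $n_i$. The Gowers--Cauchy--Schwarz inequality in a cyclic group of order $2^kL$ gives
\begin{equation}\label{eq:GCS}
\Bigl|\E_{n_1,\dots,n_k\in[\lfloor L/k\rfloor]}g(n_1+\dots+n_k)\prod_{i=1}^kb_i(n_1,\dots,n_k)\Bigr|\le C_k\|g\|_{U^k[L]} .
\end{equation}
(The cutoffs on the $n_i$ are absorbed into the $b_i$.)

\begin{theorem}[Green--Tao--Ziegler, {\cite[Theorem 1.3]{GTZ}}]\label{thm:GTZ}
Given $k\ge2$ and $\delta>0$, there are constants $C,c>0$ and finitely many $(k-1)$-step nilmanifolds $G/\Gamma$, with $G$ connected and simply connected and with fixed smooth metrics, such that the following holds. If $g\colon[L]\to\mathbb C$ is $1$-bounded and $\|g\|_{U^k[L]}\ge\delta$, then
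\[
\Bigl|\E_{n\in[L]}g(n)\overline{F(h^np)}\Bigr|\ge c
\]
for one of these nilmanifolds, some $h\in G$ and $p\in G/\Gamma$, and some $1$-bounded $C$-Lipschitz function $F$.
\end{theorem}

For a bounded function $g$ on a system, define
\[
\nn g_k=\inf_{\tau\in\Q_+,\ L\ge k}\int\bigl\|n\mapsto g(T_{\tau n}x)\bigr\|_{U^k[L]}\,d\mu(x).
\]
By \eqref{eq:rel}, composing $g$ with any $S_{r,c}$ does not change this quantity.

\section{The combinatorial results, assuming Theorem \ref{thm:main}}\label{sec:comb}

An invariant mean on a set is an invariant probability measure on its Stone--\v Cech compactification. We may therefore apply \eqref{eq:goal} directly to the closure of a set $E$ of positive mean. Since $m((1,\infty))=1$, the parameter can be taken greater than $1$.

For Theorem \ref{thm:affine}, choose an invariant mean on $\Q$ that charges $E$. Put $R=k+1$, $\kappa_r=r-1$, $T_ax=x+a$ and $S_{r,c}x=c^{r-1}x$.

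For Theorem \ref{thm:grid}, take all $\kappa_r=0$. Let $T$ translate the first coordinate, and for each $w\in W$ use the action that multiplies $z_i$ by $c^{w_i}$. For Corollary \ref{cor:additive}, use instead the trivial action and the actions $z\mapsto z+\alpha_r(c)e_r$.

For Corollary \ref{cor:geo}, let $\nu$ be an invariant mean on $\Q_+$ with $\nu(E)>0$. Give $\Q\times\Q_+$ the invariant mean $\E_{a\sim m}\E_{b\sim\nu}$. The set $\{(a,b):b\in E,\ ab\in E\}$ has mean $\E_{a\sim m}\nu(E\cap a^{-1}E)$, which is at least $\nu(E)^2$ by the mean ergodic theorem. Apply Theorem \ref{thm:grid} to this set with $\cP=\{i(t-1):0\le i\le k\}$ and $W=\{0,\dots,k+1\}$, and put $b_j=zy^j$ and $a=x$. \qed

\section{A relative removal lemma}\label{sec:removal}

Let $J$ be a finite set, and let $\pi_j\colon(\Xi,\lambda)\to(X,\cX,\mu)$, $j\in J$, be measure-preserving maps. Let $\cY\subseteq\cX$ be a $\sigma$-algebra, and let $\cH$ be a $\sigma$-algebra of measurable sets in $\Xi$ containing every $\pi_j^{-1}\cY$. Suppose that a $\sigma$-algebra $\cB_I\subseteq\cX$ is given for each non-empty $I\subseteq J$, with $\cB_{\{j\}}=\cX$. Put
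\[
\cA_I=\cY\vee\bigvee_{j'\notin I}\cB_{I\cup\{j'\}} .
\]

\begin{lemma}\label{lem:removal}
Assume the following for every $I$ and every $f\in L^\infty(\cB_I)$.
\begin{itemize}
\item[(R1)] The function $f\circ\pi_j$ is the same for all $j\in I$.
\item[(R2)] The function $\E(f\mid\cA_I)$ is $\cB_I$-measurable.
\item[(R3)] If $\E(f\mid\cA_I)=0$ and $j\in I$, then for all $H\in L^\infty(\cH)$ and $f_{j'}\in L^\infty(\cX)$,
\[
\int(f\circ\pi_j)\,H\prod_{j'\notin I}f_{j'}\circ\pi_{j'}\,d\lambda=0 .
\]
\end{itemize}
Then for each $E\in\cX$ with $\mu(E)>0$ there are $c>0$ and $B\in\cY$ with $\mu(B)>0$ such that
\[
\lambda\Bigl(\bigcap_j\pi_j^{-1}E\Bigm|\cH\Bigr)\ge c\qquad\text{almost everywhere on }\bigcap_j\pi_j^{-1}B .
\]
\end{lemma}

\begin{proof}
List the non-empty subsets of $J$ as $I_1,\dots,I_N$ in order of non-increasing size. Let $\cF_{n,j}$ be generated by $\cY$ and those $\cB_{I_l}$ with $l\le n$ and $j\in I_l$. Put $\cG_n=\cH\vee\bigvee_j\pi_j^{-1}\cF_{n,j}$. Then $\cF_{N,j}=\cX$, $\cF_{0,j}=\cY$ and $\cG_0=\cH$.

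Fix $n\ge1$ and write $I=I_n$. We claim that
\begin{equation}\label{eq:indep}
\E(F\circ\pi_j\mid\cG_{n-1})=\E(F\mid\cF_{n-1,j})\circ\pi_j\qquad(j\in I,\ F\in L^\infty(\cF_{n,j})).
\end{equation}
Each earlier set $I_l$ has an element outside $I$. So (R1) gives $\cG_{n-1}\subseteq\cH\vee\bigvee_{j'\notin I}\pi_{j'}^{-1}\cX$. Also $\cA_I\subseteq\cF_{n-1,j}$. For $f\in L^\infty(\cB_I)$, conditions (R2) and (R3) now show that $\E(f\circ\pi_j\mid\cG_{n-1})=\E(f\mid\cA_I)\circ\pi_j$. Products of such $f$ with $\cF_{n-1,j}$-measurable functions span a dense subspace of $L^2(\cF_{n,j})$. Hence the left side of \eqref{eq:indep} is always $\pi_j^{-1}\cF_{n-1,j}$-measurable, and the claim follows.

Now let $E_j\in\cF_{n,j}$ satisfy $\mu(\bigcap_jE_j)>0$. We construct $c>0$ and $E_j'\in\cF_{n-1,j}$ with $\mu(\bigcap_jE'_j)>0$ such that
\begin{equation}\label{eq:step}
\lambda\Bigl(\bigcap_j\pi_j^{-1}E_j\Bigm|\cG_{n-1}\Bigr)\ge\frac c2\qquad\text{on }\bigcap_j\pi_j^{-1}E'_j .
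\end{equation}
For $j\notin I$ take $E'_j=E_j$. Put $\eta=1/(2|J|)$. By martingale convergence there is a finite $\cB_I$-measurable partition $\cC_0$ such that, on a positive-measure subset of $\bigcap_jE_j$, we have $\E(\one_{E_j}\mid\cF_{n-1,j}\vee\cC_0)>1-\eta$ for every $j\in I$. Shrink this subset so that it lies in one atom $C$ of $\cC_0$, and so that on it each $p_j=\E(\one_C\mid\cF_{n-1,j})$, $j\in I$, exceeds some $c>0$. The subset then lies in each of the sets
\[
E'_j=\bigl\{p_j>c,\ \ \E(\one_{C\setminus E_j}\mid\cF_{n-1,j})<\eta\, p_j\bigr\},\qquad j\in I .
\]
By (R1), the event $\pi_j^{-1}C$ is the same for all $j\in I$. By \eqref{eq:indep}, its conditional probability $p$ given $\cG_{n-1}$ equals every $p_j\circ\pi_j$. On $\bigcap_j\pi_j^{-1}E'_j$, each event $\pi_j^{-1}(C\setminus E_j)$ with $j\in I$ has conditional probability less than $\eta p$. So the left side of \eqref{eq:step} is at least $p-|I|\eta p\ge c/2$.

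Start with $E_j=E$ and apply \eqref{eq:step} for $n=N,\dots,1$, using the tower property. Take $B$ to be the intersection of the final sets.
\end{proof}

\section{Reduction of Theorem \ref{thm:main}: characteristic factors}\label{sec:char}

The goal of this section is Proposition \ref{prop:reduction}, which allows us to assume that $A\in\cN_k$ for some $k$. Constants may depend on $R$ and on the $\kappa_r$.

\subsection{Two Gowers norm estimates}

\begin{lemma}\label{lem:PET}
Given $q,d\ge1$, there are $k\ge2$, $C>0$ and $\epsilon\in(0,1]$ with the following property. For every system, all $r_0,\dots,r_q\in[R]$, all non-constant $Q_1,\dots,Q_q\in\Q[t]$ of degree at most $d$, and all $1$-bounded $g,f_1,\dots,f_q$,
\[
\Bigl|\E_{t\sim m}\int(g\circ S_{r_0,t})\prod_{i=1}^qf_i\circ S_{r_i,t}T_{Q_i(t)}\,d\mu\Bigr|\le C\nn g_k^{\,\epsilon}.
\]
\end{lemma}

\begin{proof}
We may assume $r_0=1$. Give $\bu=(u_1,\dots,u_R)$ the iterated mean with $u_1$ innermost. By (M3) we may substitute $t=u_1\cdots u_R$. We also replace $x$ by $\prod_rS_{r,u_r}^{-1}x$. The map $S_{r,t}\prod_{r'}S_{r',u_{r'}}^{-1}$ does not depend on $u_r$. By \eqref{eq:rel}, the average therefore takes the form
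\begin{equation}\label{eq:form}
\Lambda=\E_\bu\int\prod_iF_{i,\bu}\circ T_{p_i(\bu)}\,d\mu ,
\end{equation}
where $F_{i,\bu}$ is $1$-bounded and independent of $u_{r_i}$. Here $p_0=0$, and $p_i=u_1^{\kappa_1}\cdots u_R^{\kappa_R}Q_i(u_1\cdots u_R)$ for $i\ge1$.

We call $r_i$ the \emph{level} of term $i$, and we call term $0$ the \emph{target}. It satisfies $\nn{F_{0,\bu}}_k\le\nn g_k$. We shall maintain the condition
\begin{equation}\label{eq:nondeg}
\partial_1(p_i-p_0)\ne0,\quad\text{and}\quad\partial_1\partial_{r_i}(p_i-p_0)\ne0\ \text{ if }r_i\ne1,\qquad\text{for all }i\ne0 ,
\end{equation}
where $\partial_r=\partial/\partial u_r$. It holds initially, since the top monomial of $p_i$ involves every variable.

\smallskip
\noindent\emph{Step 1: Differencing.}
Choose a term of level $r$ other than the target. Call it the \emph{pivot}, and let $p_*$ be its polynomial. Subtracting $p_*$ from every $p_i$ leaves $\Lambda$ unchanged. Call a term \emph{frozen} if it has level $r$ and its new polynomial is independent of $u_r$. The pivot is frozen, and by \eqref{eq:nondeg} the target is not.

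Average over the shifts $u_r\mapsto u_r+h$ with $h\in[L]$, discard the frozen terms by the Cauchy--Schwarz inequality, and let $L\to\infty$. This gives an integer $h$, outside any prescribed finite set, with $|\Lambda|^2\le2|\Lambda'|$. Here $\Lambda'$ has the form \eqref{eq:form} and contains each unfrozen term twice: once unchanged, and once conjugated and evaluated at $\bu+he_r$. The unchanged copy of the target is the new target.

For copies of the other terms, the expressions in \eqref{eq:nondeg} are polynomial in $h$ and non-zero at $h=0$. So \eqref{eq:nondeg} persists for all but finitely many $h$. For the second copy of the target, which has level $1$, we need $\partial_1(p_0-p_*)$ to change under the shift. If $r\neq1$, this holds for $h\ne0$ by \eqref{eq:nondeg} for the pivot. If $r=1$, it holds when $p_0-p_*$ has degree at least $2$ in $u_1$.

The \emph{type} of a family of non-constant polynomials in $u_r$ lists the number of distinct leading coefficients in each degree, from the highest degree down. Suppose that the polynomials of level $r$ are non-constant in $u_r$, and that the pivot has least degree among them. Then differencing keeps them non-constant and lowers their type lexicographically. Since the number of terms at most doubles, the length of any sequence of such steps is bounded in terms of the initial degree and number of terms. This is the usual PET induction.

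\smallskip
\noindent\emph{Step 2: Levels $r\ne1$.}
Subtract $p_0$ from all polynomials. By \eqref{eq:nondeg}, those of level $r$ are then non-constant in $u_r$. Difference with pivots of least degree until no term of level $r$ remains. Do this for $r=R,\dots,2$. A level that has been removed never reappears.

\smallskip
\noindent\emph{Step 3: Level $1$.}
Now no $F_{i,\bu}$ depends on $u_1$. By (M2), for $(u_2,\dots,u_R)$ outside a null set, every $p_i-p_0$ with $i\ne0$ is non-constant in $u=u_1$. Fix such values. It suffices to bound the remaining average over $u$, to which Step 1 also applies.

Let $D=\max_i\deg(p_i-p_0)$, and suppose $D\ge2$. Difference once with a pivot satisfying $\deg(p_0-p_*)=D$. Afterwards all polynomials are non-constant, and $p_0$ has the largest degree $D$. While some $p_i$ has a leading term different from that of $p_0$, take as pivot one of least degree among these. It has least degree in the whole family, so the type drops. Also $\deg(p_0-p_*)=D$, so the step is permitted and $p_0$ keeps the largest degree. Once all leading terms agree, $\max_i\deg(p_i-p_0)<D$. Repeating this, we reach $D=1$ in boundedly many steps.

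Subtract $p_0$, absorb constant shifts, and pad with constant functions. The average becomes
\[
\E_u\int F_0\prod_{i=1}^kF_i\circ T_{c_iu}\,d\mu,\qquad c_i\ne0,
\]
where $k\ge2$ depends only on $q$ and $d$, and $\nn{F_0}_k\le\nn g_k$. Given $\tau\in\Q_+$ and integers $n_1,\dots,n_k$, replace $u$ by $u-\tau\sum_in_i/c_i$ and $x$ by $T_{\tau(n_1+\dots+n_k)}x$. The $i$-th factor is then independent of $n_i$. Averaging over the $n_i$ and using \eqref{eq:GCS} bounds the expression by $C_k\nn{F_0}_k$.
\end{proof}

Fix a F\o lner sequence $(\Phi_N)$ in $(\Q_+,\times)$. After dilating each $\Phi_N$, we may assume that $1/(N!\,\tau)\in\N$ for all $\tau\in\Phi_N$. Let $\sigma_N$ be the law of $(c_r'/c_r)_{r\le R}$, where the $c_r,c_r'$ are independent and uniform in $\Phi_N$. Let $\sigma$ be a weak-$*$ limit point of $(\sigma_N)$; it is an invariant mean on $\Q_+^R$. For $r_0\in[R]$, $W\subseteq[R]\setminus\{r_0\}$ and $\bs\in\Q_+^R$, define
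\[
\Delta_\bs f=\prod_{\omega\subseteq W}\cC^{|\omega|}f\circ\prod_{r\in\omega}S_{r_0,s_r}S_{r,s_r}^{-1}.
\]

\begin{lemma}\label{lem:column}
Given $q,d\ge1$, there are $k\ge2$ and $C,\epsilon>0$ such that, for $r_i,Q_i$ as in Lemma \ref{lem:PET} and all $1$-bounded $f,h_r,f_i$,
\[
\Bigl|\E_{t\sim m}\int(f\circ S_{r_0,t})\prod_{r\in W}(h_r\circ S_{r,t})\prod_{i=1}^qf_i\circ S_{r_i,t}T_{Q_i(t)}\,d\mu\Bigr|\le C\Bigl(\E_{\bs\sim\sigma}\nn{\Delta_\bs f}_k\Bigr)^\epsilon .
\]
\end{lemma}

\begin{proof}
Call the average $\Lambda$. Pick $r\in W$, and let $V_t$ be the product of all factors other than $h_r\circ S_{r,t}$. The substitution $(x,t)\mapsto(S_{r,c}^{-1}x,ct)$ fixes $h_r\circ S_{r,t}$. Averaging over $c\in\Phi_N$ and applying the Cauchy--Schwarz inequality gives
\[
|\Lambda|^2\le\E_{c,c'\in\Phi_N}\E_{t\sim m}\int V_t\cdot\overline{V_{st}\circ S_{r,s}^{-1}}\,d\mu,\qquad s=c'/c .
\]
The inner average has the original shape. The set $W$ has lost $r$, the function $f$ has become $f\cdot\overline{f\circ S_{r_0,s}S_{r,s}^{-1}}$, and the non-constant polynomials $s^{\kappa_r}Q_i(st)$ have been added. Remove every $r\in W$ in this way, and then apply Lemma \ref{lem:PET} with $g=\Delta_\bs f$. By Jensen's inequality we obtain the bound with $\sigma_N$ in place of $\sigma$, uniformly in $N$. Pass to the limit.
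\end{proof}

\subsection{An extension}
For $K\subseteq[R]$, let $D_K$ be the group generated by the maps $S_{r,c}S_{r',c}^{-1}$ with $r,r'\in K$ and $c\in\Q_+$.

\begin{lemma}\label{lem:extension}
Every system $X$ has an extension $X^+$ with the following property. Let $r_0\in K\subseteq[R]$ and $W=[R]\setminus K$. Let $f$ be a $1$-bounded, $D_K$-invariant function on $X$ with $\E_{\bs\sim\sigma}\nn{\Delta_\bs f}_k\ge\delta>0$. Then $|\int f\psi|\ge c(k,\delta)>0$ for some $1$-bounded $\psi$ on $X^+$ that is measurable with respect to $\cN_{k-1}\vee\bigvee_{r\in W}\cI(D_{K\cup\{r\}})$.
\end{lemma}

\begin{proof}
Let $V$ be the set of tuples $v=(\bs,N,\tau,a)\in\Q_+^R\times\N\times\Q_+\times\Q$. Put $L_N=\lceil N/\min\Phi_N\rceil$ and fix a non-principal ultrafilter $\mathcal U$. Give $V$ the mean
\[
F\mapsto\E_{\bs\sim\sigma}\ \lim_{N\to\mathcal U}\ \E_{\tau\in\Phi_N}\ \E_{n\in[L_N]}F(\bs,N,\tau,\tau n).
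\]
Let $T_h$ add $h$ to $a$. Let $S_{r,c}$ multiply $s_r$ by $c$, and multiply $\tau$ and $a$ by $c^{\kappa_r}$. These actions satisfy \eqref{eq:rel}. They preserve the mean, because for fixed $h$ and large $N$ the number $h/\tau$ is an integer of size at most $|h|L_N/N$. Put $X^+=X*V$.

Regard $\Delta_\bs f(x)$ as a function $g$ on $X^+$. Its factor indexed by $\omega=\emptyset$ is $f$, and its factor indexed by $\omega\ni r$ is $D_{K\cup\{r\}}$-invariant. So it suffices to find a $1$-bounded $\cN_{k-1}$-measurable $\psi_0$ with $|\int g\psi_0|\ge c(k,\delta)$.

Apply Theorem \ref{thm:GTZ} with $\delta/2$, obtaining a constant $c$. Let $M$ be the product of the resulting nilmanifolds, with the lower central series. By the Arzel\`a--Ascoli theorem, finitely many $1$-bounded functions $F_1,\dots,F_l\in C(M)$ approximate all the relevant Lipschitz functions to within $c/2$.

Fix $\bs,N,\tau$. Call $x_0$ \emph{good} if $n\mapsto\Delta_\bs f(T_{\tau n}x_0)$ has $U^k[L_N]$-norm at least $\delta/2$. For large $N$, the good points have measure at least $\nn{\Delta_\bs f}_k-\delta/2$. For each good $x_0$ choose $\varphi\in\Poly(M)$, $i\le l$ and $\zeta$ with $|\zeta|=1$ such that
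\[
\operatorname{Re}\E_{n\in[L_N]}\Delta_\bs f(T_{\tau n}x_0)\,\zeta\,\overline{F_i(\varphi(n))}\ge c/3 .
\]
The set of $1$-bounded sequences on $[L_N]$ is compact, so these choices can be made measurable and finitely valued in $x_0$. At the other points put $\zeta=0$ and make any fixed choice of $\varphi$ and $i$. Define
\[
\psi_0(x,v)=\zeta\,\overline{F_i(\varphi(a/\tau))},
\]
where $\zeta,i,\varphi$ are the choices made at $x_0=T_{-a}x$. The data $\bs,N,\tau,x_0$ are $T$-invariant. Hence $\zeta$ and $i$ are $\cN_0$-measurable, and $\varphi(a/\tau)$ is a nilmap of degree at most $k-1$. Substituting $x=T_{\tau n}x_0$ gives $\operatorname{Re}\int g\psi_0\ge c\delta/6$.
\end{proof}

\subsection{The reduction}

\begin{proposition}\label{prop:reduction}
It suffices to prove \eqref{eq:goal} when $A\in\cN_k$ for some $k$.
\end{proposition}

\begin{proof}
Put $X^{(0)}=X$ and $X^{(l+1)}=(X^{(l)})^+$, and replace $X$ by the inverse limit. We apply Lemma \ref{lem:removal} with $J=[R]\times\cP$ and $\Xi=X*(\Q,m)$, taking
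\[
\pi_{(r,P)}(x,t)=S_{r,t}T_{P(t)}x,\qquad\cY=\cN_\infty,\qquad\cH=\bigvee_j\pi_j^{-1}\cY .
\]
Let $\cB_I=\cI(D_K)$ if $I=K\times\{P_0\}$ for some $P_0\in\cP$, and let $\cB_I$ be trivial otherwise. Only sets $I$ of the first kind need checking. Condition (R1) is clear, and (R2) holds because $D_K$ preserves $\cA_I$.

For (R3), let $j=(r_0,P_0)$, and let $f\in L^\infty(\cB_I)$ be $1$-bounded with $\E(f\mid\cA_I)=0$. By density, we may assume that $H$ is a product of functions $h\circ\pi_{j'}$ with $h$ a nilfunction. Those with $j'\notin I$ are absorbed into the $f_{j'}$. For $j'=(r,P_0)\in I$, use \eqref{eq:shift} with $a=t^{\kappa_r+1}$. By \eqref{eq:rel}, this approximates $h\circ\pi_{j'}$ uniformly by sums of products of functions composed with $S_{r,t}T_{P_0(t)+it}$, $i\ge1$.

Now replace $x$ by $T_{-P_0(t)}x$. The differences $P-P_0$ with $P\ne P_0$ are non-constant, since they vanish at $1$. So it is enough to show that an average of the form in Lemma \ref{lem:column}, with $W=[R]\setminus K$, is zero.

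Suppose that one is not. The functions $f^{(l)}=\E(f\mid X^{(l)})$ are $D_K$-invariant and converge to $f$ in $L^2$. By Lemma \ref{lem:column} there are $k$ and $\delta>0$ such that $\E_\bs\nn{\Delta_\bs f^{(l)}}_k\ge\delta$ for all large $l$. Lemma \ref{lem:extension} then provides $1$-bounded $\cA_I$-measurable functions $\psi_l$ with $|\int f^{(l)}\psi_l|\ge c(k,\delta)$. This is impossible, because $\int f\psi_l=0$ and $f^{(l)}\to f$. So (R3) holds.

By Lemma \ref{lem:removal}, it suffices to prove \eqref{eq:goal} for a certain $B\in\cN_\infty$ of positive measure. For large $k$, the set $B'=\{\E(\one_B\mid\cN_k)>1-1/(2|J|)\}$ has positive measure. Since $\cN_k$ is invariant, for every $t$ the intersection in \eqref{eq:goal} formed from $B$ has at least half the measure of the one formed from $B'$.
\end{proof}

\section{Relative recurrence along homotheties}\label{sec:homothety}

\subsection{The group and the extension}
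Fix $n\ge2$, and from now on let $J=[R]\times[n]$. For $b\in\Q^n$ with $\Sigma(b)<1$, let $\af b$ be the map
\[
v\mapsto(1-\Sigma(b))\,v+b
\]
of $\Q^n$. We call $1-\Sigma(b)$ its \emph{ratio}. These maps form a solvable group that preserves the hyperplane $\Pi=\{v:\Sigma(v)=1\}$. Let $\GG$ be the product of $R$ copies of this group, acting blockwise on $\Q^J=(\Q^n)^R$. Its elements are written $\af b$ with $b\in\Q^J$, and
\begin{equation}\label{eq:law}
g\af b=\af{gb}\qquad(g\in\GG).
\end{equation}
Let $\chi\colon\GG\to\Q_+$ be the product of the $R$ ratios. For $j\in J$ and $t\in\Q_+$, put
\[
\gamma_j(t)=\af{(1-t)e_j}.
\]
If $j=(r,i)$, this is the homothety of the $r$-th block with centre $e_i$ and ratio $t$.

For $I\subseteq J$, let $v_I$ be obtained from $v$ by setting the coordinates outside $I$ to zero. Define the subgroups
\[
\GG_I=\{\af b\in\GG:b=b_I\},\qquad H_I=\GG_I\cap\ker\chi .
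\]
Thus $\GG_{\{j\}}=\{\gamma_j(t):t\in\Q_+\}$, and $H_{\{j\}}$ is trivial.

Let $X$ be a system. We let $\GG$ act on $X$ by making an element of ratio $c$ in the $r$-th factor act as $S_{r,c}$. Give $\Pi^R$ any $\GG$-invariant mean. Give $\Q^J$ the iterated mean under which each $-v_j$ has distribution $m$; this is $\GG$-invariant by (M1). Put
\[
Y^{(0)}=X*\Pi^R,\qquad Y^{(l+1)}=Y^{(l)}*\Q^J,\qquad\Xi^{(l)}=Y^{(l)}*(\Q,m).
\]
Let $(Y,\mu)$ and $(\Xi,\lambda)$ be the inverse limits of the $Y^{(l)}$ and of the $\Xi^{(l)}$. Define $\pi_j\colon\Xi\to Y$ by $\pi_j(y,t)=\gamma_j(t)y$. For $k\ge0$ put
\[
\cY_k^{(0)}=\cN_k*\Pi^R,\qquad\cY_k^{(l+1)}=\cY_k^{(l)}*\Q^J,\qquad\cY_k=\bigvee_l\cY_k^{(l)},\qquad\cH_k=\bigvee_l\bigl(\cY_k^{(l)}*\Q\bigr).
\]
Let $\cY_{-1}$ and $\cH_{-1}$ be trivial. Each $\cY_k$ is preserved by $\GG$, and $\pi_j^{-1}\cY_k\subseteq\cH_k$.

\subsection{The recurrence statement}

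\begin{proposition}\label{prop:homothety}
Let $k\ge0$, and let $E\in\cY_k$ have positive measure. There are $c>0$ and $B\in\cY_{k-1}$ of positive measure such that
\[
\lambda\Bigl(\bigcap_{j\in J}\pi_j^{-1}E\Bigm|\cH_{k-1}\Bigr)\ge c\qquad\text{almost everywhere on }\bigcap_{j\in J}\pi_j^{-1}B .
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:removal} to $(Y,\cY_k,\mu)$, with $\cY=\cY_{k-1}$, $\cH=\cH_{k-1}$ and $\cB_I=\cY_k\cap\cI(H_I)$. If $f$ is $H_I$-invariant, so is each $f^{(l)}=\E(f\mid Y^{(l)})$. Condition (R1) follows, since $\gamma_j(t)\gamma_{j'}(t)^{-1}\in H_I$ for $j,j'\in I$. Condition (R2) holds because $H_I$ preserves $\cY_{k-1}$ and fixes every set in $\cB_{I\cup\{j'\}}$.

For (R3), let $f\in L^\infty(\cB_I)$ satisfy $\E(f\mid\cA_I)=0$, and let $j\in I$. By density we may assume that, for all large $l$, the $f_{j'}$ are $\cY_k^{(l)}$-measurable and $H=H(y,t)$ is a bounded family of $\cY_{k-1}^{(l)}$-measurable functions. If $k=0$, then $H$ is constant. The integral in (R3) is the limit as $l\to\infty$ of
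\[
\Lambda_l=\E_{t\sim m}\int_{Y^{(l)}}f^{(l)}(\gamma_j(t)y)\,H(y,t)\prod_{j'\notin I}f_{j'}(\gamma_{j'}(t)y)\,d\mu(y).
\]

Let $v\in\Q^J$ be the new variable of $Y^{(l+1)}$. Off a null set, $\af{v_I}$ is defined, and we put $t(v)=\chi(\af{v_I})$. By (M3), $t(v)$ has distribution $m$. In $\Lambda_l$, substitute $t=t(v)$ and replace $y$ by $\af{v_I}^{-1}y$. Since $\gamma_j(t(v))\af{v_I}^{-1}\in H_I$, we obtain
\begin{equation}\label{eq:lift}
\Lambda_l=\int_{Y^{(l+1)}}f^{(l)}\,H'\prod_{j'\notin I}F_{j'}\,d\mu ,
\end{equation}
where
\[
H'(y,v)=H\bigl(\af{v_I}^{-1}y,\,t(v)\bigr),\qquad F_{j'}(y,v)=f_{j'}\bigl(\gamma_{j'}(t(v))\af{v_I}^{-1}y\bigr).
\]
The function $H'$ is $\cY_{k-1}$-measurable, and each $F_{j'}$ is $\cY_k$-measurable.

We claim that $F_{j'}$ is invariant under $H_{I\cup\{j'\}}$. Let $g$ belong to this group. The vector $g(v_I)$ is supported on $I\cup\{j'\}$ and agrees with $gv$ on $I$. Hence $g(v_I)=(gv)_I+\beta e_{j'}$ for some $\beta\in\Q$. The inverse of $\af{(gv)_I}$ sends this vector to a multiple of $e_{j'}$. By \eqref{eq:law} it follows that, for $v$ off a null set,
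\[
\af{(gv)_I}^{-1}g\af{v_I}=\gamma_{j'}(c)\qquad\text{for some }c\in\Q_+ .
\]
Applying $\chi$ gives $t(v)=c\,t(gv)$. Therefore
\[
\gamma_{j'}(t(gv))\,\af{(gv)_I}^{-1}g=\gamma_{j'}(t(v))\,\af{v_I}^{-1},
\]
so $F_{j'}(gy,gv)=F_{j'}(y,v)$, as claimed.

Thus $H'\prod_{j'}F_{j'}$ is $\cA_I$-measurable, and it is bounded independently of $l$. It is orthogonal to $f$. So \eqref{eq:lift} gives $|\Lambda_l|=O(\|f-f^{(l)}\|_1)\to0$, which proves (R3).
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:descent}

By Proposition \ref{prop:reduction}, we may assume that the set in \eqref{eq:goal} lies in $\cN_s$ for some $s\ge1$. Put
\[
\cQ=\{0\}\cup\{t^{\kappa_r}P(t):r\in[R],\ P\in\cP\}.
\]
Every $Q\in\cQ$ vanishes at $1$. Let $d\ge1$ bound the degrees in $\cQ$, and use the construction of Section \ref{sec:homothety} with $n=sd+1$. We identify sets in $X$ with their preimages in $Y$. Define measure-preserving maps $\xi_{r,Q}\colon\Xi\to X$ by
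\[
\xi_{r,Q}(y,t)=T_{Q(t)}S_{r,t}x,
\]
where $x$ is the $X$-coordinate of $y$. Since $\cN_k$ is invariant,
\begin{equation}\label{eq:fibre}
\E(h\circ\xi_{r,Q}\mid\cH_k)=\E(h\mid\cN_k)\circ\xi_{r,Q}\qquad(h\in L^\infty(X)).
\end{equation}

\begin{proposition}\label{prop:descent}
Let $0\le k\le s$. Let $A\in\cN_k$ and $E\in\cY_k$ satisfy $E\subseteq A$ and $\mu(E)>0$. Then the following event has positive $\lambda$-measure:
\[
\Theta(E,A)=\bigcap_{j\in J}\pi_j^{-1}E\ \cap\bigcap_{r\in[R],\,Q\in\cQ}\xi_{r,Q}^{-1}A .
\]
\end{proposition}

\begin{proof}
We induct on $k$. The $X$-coordinate of $\pi_{(r,i)}$ is $\xi_{r,0}$, so
\begin{equation}\label{eq:base}
\xi_{r,0}\in A\ \text{ for all }r\qquad\text{on }\bigcap_j\pi_j^{-1}E .
\end{equation}
If $k=0$, then $A$ is $T$-invariant, so $\Theta(E,A)=\bigcap_j\pi_j^{-1}E$. This has positive measure by Proposition \ref{prop:homothety}. Now let $k\ge1$.

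\smallskip
\noindent\emph{Step 1: Fix the lower bound, then approximate.}
Take $c$ and $B\in\cY_{k-1}$ from Proposition \ref{prop:homothety}. Choose $\varepsilon>0$ with $3\varepsilon R|\cQ|<c$. Choose a nilfunction $f=F\circ\theta$, with $\theta\colon X\to M$ of degree at most $k$, such that $\|\one_A-f\|_1<\varepsilon\mu(B)$. By Markov's inequality, the set
\[
A'=\bigl\{\E(|\one_A-f|\mid\cN_{k-1})<\varepsilon\bigr\}\in\cN_{k-1}
\]
meets $B$ in positive measure.

\smallskip
\noindent\emph{Step 2: A colouring of lower degree.}
Take $q$ and $M'$ from Lemma \ref{lem:nil}(b). For each $b\in\Q$, the map
\[
\theta_b(x)=q\bigl(\theta(x),\theta(T_bx)\bigr)
\]
is a nilmap of degree at most $k-1$. By compactness, $\theta(T_bx)$ is a uniformly continuous function of the pair $(\theta(x),\theta_b(x))$. Together with Lemma \ref{lem:nil}(a), this yields $\eta>0$ with the following property. For almost every $x$, all $Q\in\cQ$ and all $u,u'\in\Q^n$, if
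\[
\operatorname{dist}\bigl(\theta_{Q(\Sigma_I(u))}(x),\ \theta_{Q(\Sigma_I(u'))}(x)\bigr)<\eta\qquad\text{for every }I\subsetneq[n],
\]
then
\begin{equation}\label{eq:complete}
\bigl|f(T_{Q(\Sigma(u))}x)-f(T_{Q(\Sigma(u'))}x)\bigr|\le\varepsilon .
\end{equation}
Partition $M'$ into finitely many Borel cells of diameter less than $\eta$. For $x\in X$ and $\rho\in\Pi^R$, colour $(x,\rho)$ by the list of cells containing the points $\theta_{Q(\Sigma_I(\rho_r))}(x)$, where $r\in[R]$, $Q\in\cQ$ and $I\subsetneq[n]$. There are finitely many colour classes, and they lie in $\cY_{k-1}^{(0)}$. Choose one, $E_0$, for which $E'=E_0\cap B\cap A'$ has positive measure.

\smallskip
\noindent\emph{Step 3: Equal colours force a return.}
We claim that
\begin{equation}\label{eq:return}
|f\circ\xi_{r,Q}-f\circ\xi_{r,0}|\le\varepsilon\ \text{ for all }r,Q\qquad\text{on }\bigcap_j\pi_j^{-1}E_0 .
\end{equation}
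Fix $t$, $\rho$ and $r$. The point $\gamma_{(r,i)}(t)(x,\rho)$ has $X$-coordinate $S_{r,t}x$, whatever $i$ is. Its $r$-th coordinate in $\Pi^R$ is $\rho^{(i)}=t\rho_r+(1-t)e_i$. Suppose that these $n$ points have the same colour.

Given $I\subsetneq[n]$, choose $i\notin I$. Then $\Sigma_I(\rho^{(i)})=\Sigma_I(t\rho_r)$. Comparing the $i$-th point with the first shows that the hypothesis of \eqref{eq:complete} holds at $S_{r,t}x$, with $u=t\rho_r$ and $u'=\rho^{(1)}$. Since $\Sigma(u)=t$, $\Sigma(u')=1$ and $Q(1)=0$, the claim follows.

\smallskip
\noindent\emph{Step 4: Conclusion.}
The event $\Theta'=\Theta(E',A')$ lies in $\cH_{k-1}$, and it has positive measure by the inductive hypothesis. On $\Theta'$, the definition of $A'$, \eqref{eq:fibre} and \eqref{eq:return} give
\[
\E\bigl(|\one_A\circ\xi_{r,Q}-\one_A\circ\xi_{r,0}|\bigm|\cH_{k-1}\bigr)\le3\varepsilon\qquad\text{for all }r,Q .
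\]
Since $E'\subseteq B$, we also have $\lambda(\bigcap_j\pi_j^{-1}E\mid\cH_{k-1})\ge c$ on $\Theta'$. By \eqref{eq:base},
\[
\lambda\bigl(\Theta(E,A)\mid\cH_{k-1}\bigr)\ge c-3\varepsilon R|\cQ|>0\qquad\text{on }\Theta'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:descent} with $k=s$ and $E=A$. By \eqref{eq:rel}, $S_{r,t}T_{P(t)}=T_{t^{\kappa_r}P(t)}S_{r,t}$. So the left side of \eqref{eq:goal} is at least $\lambda(\Theta(A,A))>0$.
\end{proof}

\section{Further discussions and directions}\label{sec:further}

\subsection{The condition $P(1)=0$}
One cannot use $P(0)=0$ instead, even for commuting actions and three points.

\begin{proposition}\label{prop:example}
There is a set of positive upper Banach density in $\Q\times\Q_+$ that contains no triple $(x,z),(x+d,z),(x,zd)$ with $d\in\Q_+$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the distance to the nearest integer, and put
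\[
E=\bigl\{(x,z):\|\sqrt2\,z\|>1/3,\ \ \|\sqrt2\,xz\|<1/6\bigr\}.
\]
For $z\sim m$, the distribution of $\sqrt2\,z$ modulo $1$ is invariant under a dense set of rotations, so it is uniform. Hence $E$ has mean $1/9$ for the invariant mean $\E_{z\sim m}\E_{x\sim m}$. If $(x,z)$ and $(x+d,z)$ lie in $E$, then $\|\sqrt2\,zd\|<1/3$, and so $(x,zd)\notin E$.
\end{proof}

By Weyl's theorem, the same set works in $\Z\times\N$. Thus the unshifted form of Theorem \ref{thm:GXZ} does not extend to general multiplicative actions.

\subsection{Further directions}

\begin{question}
Suppose that $\cP\subset\Z[t]$. Does Theorem \ref{thm:grid} hold in $\Z\times\N^\ell$ with an integer $y>1$?
\end{question}

Section \ref{sec:homothety} needs a mean on the parameter that is invariant under both translations and dilations, and $\N$ carries no such mean.

\begin{question}
Does Theorem \ref{thm:grid} hold in $\Q^k\times\Q_+^\ell$ for vector-valued polynomials vanishing at $1$?
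\end{question}

In this setting the proof of Lemma \ref{lem:PET} leads to box norms with several repeated directions, which Theorem \ref{thm:GTZ} does not cover.

\appendix
\section{Proof of Lemma \ref{lem:nil}}\label{app}

The constructions are the Host--Kra cube group (see \cite{HK} and \cite[Appendix E]{GT10}) and the relative square of \cite[Section 7]{GT12}. We include the details because we allow $G_0\ne G_1$. By continuity it suffices to treat maps $\varphi(a)=\exp(\sum_ia^iZ_i)\Gamma$.

(a) Put $G'_l=G_{\lceil l/d\rceil}$. Then $[G'_l,G'_{l'}]\subseteq G'_{l+l'}$ and $G'_n=\{e\}$. Expand $\sum_iQ(\Sigma_I(u))^iZ_i$ and group the monomials by the set $K$ of variables that occur in them. The result is $\sum_{K\subseteq I}Z_K'$, where $Z'_K\in\log G'_{|K|}$ does not depend on $I$.

The tuples $(\sum_{K\subseteq I}Z_K')_{I\subseteq[n]}$ of this form make up a rational Lie algebra. Its group $H$ therefore has compact image $C$ in $M^{2^n}$, and $C$ contains the tuples in the statement. Fix a linear order on the subsets of $[n]$ that extends inclusion. Every element of $H$ is then of the form $(\prod_{K\subseteq I}g_K)_I$ with $g_K\in G'_{|K|}$.

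If all its entries with $I\ne[n]$ lie in $\Gamma$, induction on $|K|$ shows that $g_K\in\Gamma$ for $K\ne[n]$. Since $g_{[n]}=e$, the last entry lies in $\Gamma$ too. Apply this to the quotient of two elements of $H$. It follows that forgetting the coordinate $[n]$ is injective on $C$, and hence is a homeomorphism onto its image.

(b) Put $G_i^\square=\{(g,g')\in G_i^2:g^{-1}g'\in G_{i+1}\}$. These rational subgroups satisfy $[G_i^\square,G_j^\square]\subseteq G_{i+j}^\square$, and $G_k^\square$ is the diagonal copy of $G_k$. Let $\widetilde M$ be the image of $G_0^\square$ in $M^2$, and let $q\colon\widetilde M\to M'=G_k^\square\backslash\widetilde M$ be the quotient map. With the chain $G_i^\square/G_k^\square$, the space $M'$ is a nilmanifold of degree at most $k-1$.

The coefficient of $a^i$ in $\sum_l(a+b)^lZ_l$ lies in $Z_i+\log G_{i+1}$. So $a\mapsto q(\varphi(a),\varphi(a+b))$ is defined and belongs to $\Poly(M')$.

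Finally, suppose that $q(p,p')=q(p,p'')$. Then $(p,p'')=(zp,zp')$ for some $z\in G_k$, and $p'=gp$ for some $g\in G_1$. Since $z$ commutes with $g$, we get $p''=gzp=gp=p'$. \qed

\end{document}
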